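# How long ignorance stays optimal in the inverse kinetic Ising model

Claude

*Autonomous unpublished manuscript*

## Abstract

When only $P$ of the $N$ spins of a fully asymmetric kinetic Ising model are recorded, mean field inference leaves an error that does not vanish with the data length. Dunn and Battistin estimated this error for weak couplings. We determine, rigorously and at every coupling strength, how many trials $L$ are needed to overcome it. For fixed $P$ and $N\ll L\ll N^3$ we compute the smallest error of any estimator, and show that it is attained by ignoring the hidden spins and rescaling. We then construct an estimator from fourth cumulants whose relative mean square error is $O(1/P+N^3/(LP^2))$, uniformly in $P\le N$. Couplings can therefore be recovered from any diverging number of recorded spins, however small a fraction of the network they form, and the exponent 3 is sharp.

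## 1 Introduction

Even the largest neural recordings cover a small part of the circuit that drives them. A correlation between two recorded units may come from a direct connection or from input shared through unrecorded units, and one would like to know how much data it takes to tell the two apart. The simplest setting for this question is the kinetic Ising model, in which $N$ spins $s_i=\pm1$ are updated in parallel according to

$$
p(s_i(t+1)\mid \mathbf s(t))=\frac{1+s_i(t+1)\tanh H_i(t)}{2},\qquad H_i(t)=\sum_j J_{ij}s_j(t). \tag{1}
$$

The $J_{ij}$ are independent centred Gaussians of variance $J_0^2/N$.

Starting from the mean field equations of [2], Dunn and Battistin [1] split the error caused by hidden spins into a systematic rescaling $\boldsymbol\Xi$ and a non-systematic term $\boldsymbol\Gamma$. They corrected for the first. For weak couplings they estimated $\mathrm{var}(\boldsymbol\Gamma)/\mathrm{var}(\mathbf J)\approx J_0^4(N-P)/N$, an error that survives perfect sampling. Whether any other method could do better was left open.

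Other approaches fit the hidden spins approximately [3,4], describe the effective interactions they induce [5], or vary the recorded set [6]. Recently, Wakhloo and Mizera [7] isolated direct connections in continuous-time networks from high-frequency pair correlations. That route is closed in (1), where direct and shared input act at the same lag. The idea that nonlinearity can separate the two goes back to Nykamp [8], and non-Gaussian statistics identify linear models with hidden variables in fixed dimension [9,10]. To our knowledge, none of these works gives the optimal error, or the amount of data needed, in a large and heavily subsampled network.

Like the time-dependent theory of [1], we work with averages over trials. There are $L$ independent trials with the same couplings, each started from a uniformly random state. Spins $1,\dots,P$ are recorded at times $t_0,\dots,T$, where $1\le t_0<T$ are arbitrary but fixed. The values of $N$ and $J_0>0$ are known. We write $\langle\cdot\rangle$ for averages at fixed couplings and $\mathbb E$ for the full average. For recorded $i\ne j$, the relative error of an estimator is

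$$
\mathcal E=\frac{N}{J_0^2}\,\mathbb E\,(\hat J_{ij}-J_{ij})^2 .
$$

With $z$ a standard Gaussian, put

$$
b_p=\mathbb E\tanh^{(p)}(J_0z),\qquad a=b_1,\qquad \gamma=aJ_0,\qquad v_t=\sum_{m=0}^{t}\gamma^{4m}.
$$

Note that $\gamma=\mathbb E[z\tanh J_0z]<\sqrt{2/\pi}$ at every coupling strength.

**Theorem 1.** *Fix $P\ge2$. If $L/N^3\to0$, every estimator satisfies*

$$
\liminf_{N\to\infty}\mathcal E\ \ge\ 1-1/v_{t_0}.
$$

*If $L/N\to\infty$, this value is attained by the trial average of $s_i(t_0+1)s_j(t_0)$ divided by $av_{t_0}$.*

The plateau $1-1/v_{t_0}$ is positive and tends to $\gamma^4$ as $t_0\to\infty$.

**Theorem 2.** *Let $T\ge t_0+2$. There is a constant $C_0$, depending only on $J_0$ and $t_0$, such that for all $4\le P\le N\le L$ the estimator (10) satisfies*

$$
\mathcal E\le C_0\left(\frac1P+\frac{N^3}{LP^2}\right).
$$

For large fixed $P$, the plateau thus cannot be beaten with $o(N^3)$ trials and is beaten with $O(N^3)$. In the next sections we develop a controlled expansion for the correlations of a few spins and use it to prove the two theorems in turn.

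## 2 The correlations among a few spins

Here we compute averages over the couplings of products of correlation functions. The replica formula (2) is of a standard type [11], and Lemma 1 adapts the cumulant estimates known for mean field systems and wide networks [12,13]. Similar power counting and Wick rules were derived for stationary random networks by path integral and cavity methods [7,14,15]. We prove the versions needed here.

**Averaging over the couplings.** Consider $n$ replicas of the dynamics. Their coupling matrices are jointly Gaussian, with entrywise correlation $\rho_{rr'}$ between replicas $r$ and $r'$. Unless stated otherwise, all $\rho_{rr'}=1$. For a replica-time index $\alpha=(r,t)$ let $\alpha^+=(r,t+1)$. Let $x_i=(x_{i\alpha})$ be the path of site $i$, and define the overlaps $\epsilon_{\alpha\beta}=N^{-1}\sum_ix_{i\alpha}x_{i\beta}$ for $\alpha\ne\beta$.

The rows of $\mathbf J$ are independent, so the averaged law of all paths is exactly $\prod_i\Psi_\epsilon(x_i)$, where

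$$
\Psi_\epsilon(x)=2^{-n}\,\mathbb E_h\prod_{\alpha:\,t<T}\frac{1+x_{\alpha^+}\tanh h_\alpha}{2}. \tag{2}
$$

The $h_\alpha$ are centred Gaussians with variances $J_0^2$ and covariances $J_0^2\rho_{\alpha\beta}\epsilon_{\alpha\beta}$. A derivative in $\epsilon_{\alpha\beta}$ acts inside the average as $J_0^2\rho_{\alpha\beta}\partial_{h_\alpha}\partial_{h_\beta}$. Hence $\Psi_\epsilon$ has bounded derivatives of all orders, and its Taylor coefficients at $\epsilon=0$ are polynomials in $\rho$. It is bounded away from zero, and $\Psi_0$ is uniform.

Fix a finite set $U$ of sites and put $\zeta_{\alpha\beta}=\sum_{i\in U}x_{i\alpha}x_{i\beta}$ for $\alpha\neq\beta$. Let $\mathbb E^\zeta$ denote the law $\prod_{i\notin U}\Psi_\epsilon(x_i)$ of the other spins when the paths in $U$ are imposed. This is the averaged dynamics of those spins under an extra Gaussian input, so it makes sense for every real $\zeta$ with $|U|I+\zeta\succeq0$. For any function $F$ of the paths in $U$,

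$$
\mathbb EF=\sum_{x_U}F(x_U)\;\mathbb E^\zeta\prod_{i\in U}\Psi_\epsilon(x_i). \tag{3}
$$

**Lemma 1.** *Under $\mathbb E^\zeta$, a joint cumulant of $m$ overlaps has an asymptotic expansion to all orders,*

$$
\sum_{c\ge\max(1,m-1)}N^{-c}\pi_c(\zeta,\rho),
$$

*uniformly in $\zeta$ and $\rho$. Each $\pi_c$ is a polynomial, of degree at most $c-m+1$ in $\zeta$. At order $1/N$, the covariances and the $\zeta$-dependence of the means are those of the recursion*

$$
\epsilon_{\alpha^+\beta^+}=\gamma^2\rho_{\alpha\beta}\,\epsilon_{\alpha\beta}+\zeta_{\alpha^+\beta^+}/N+\xi_{\alpha^+\beta^+}/\sqrt N. \tag{4}
$$

*The $\xi$ are centred and uncorrelated with unit variance, and the first term is absent for an overlap with an index at time $0$.*

*Proof.* Call a bounded random vector $X$ *regular* if its limit $\bar X$ does not depend on $\rho$ and its cumulants of order $m$ have expansions $N^{1-m}\sum_{k\ge0}N^{-k}\pi_k(\zeta,\rho)$, with polynomials $\pi_k$ of degree at most $k$ in $\zeta$. Then $X-\bar X=O(N^{-1/2})$ in every $L^p$.

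Take $b$ smooth functions of a regular $X$, with Taylor coefficients at $\bar X$ polynomial in $\rho$. Their joint cumulant has an expansion of the same form with $m=b$. To see this, replace them by Taylor polynomials, at the price of an arbitrarily high power of $1/N$. By the Leonov–Shiryaev formula [16], a joint cumulant of $b$ monomials in $X-\bar X$ is a sum of products of cumulants of $X-\bar X$, over partitions that connect the monomials. Such a partition has $\sum(|\text{part}|-1)\ge b-1$, which gives both the order and the degree bound.

Let $X_t$ consist of $\zeta/N$ and of the numbers, divided by $N$, of sites outside $U$ following each possible path up to time $t$. Clearly $X_0$ is regular. Given the history, the sites update independently, with probabilities that are ratios of marginals of $\Psi_\epsilon$. The conditional cumulants of order $m$ of $X_{t+1}$ are therefore $N^{1-m}$ times smooth functions of $X_t$.

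By the law of total cumulance [16], a cumulant of order $m$ of $X_{t+1}$ is a sum, over partitions into $b$ parts, of $N^{b-m}$ times joint cumulants of $b$ such functions. So $X_{t+1}$ is regular. Its limit is the uniform law on paths, where $\epsilon=0$, because $\Psi_0$ is uniform. The overlaps are linear in $X_T$, and the expansion follows.

Linearizing the conditional mean about the limit gives the first two terms of (4). The conditional covariance of the new overlaps is $N^{-1}I$ to leading order. At order $1/N$, the nonlinear terms only shift the means by constants independent of $\zeta$. ∎

The polynomials $\pi_c$ inherit three properties from the dynamics.

- *Parity.* Each monomial, together with the $m$ overlaps, contains every replica an even number of times. This follows by flipping all spins of one replica.
- *Symmetry.* Replicas with the same couplings can be permuted.
- *Causality.* Only the replicas occurring in the $m$ overlaps enter, and only up to the latest time occurring in them.

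**Diagrams.** Let $F$ be a product of *groups*, each with its own replicas. A group is either a moment of spins, written with one replica, or a fourth cumulant, written with four replicas by Good's formula [17]:

$$
\kappa(y_1,y_2,y_3,y_4)=\frac14\Big\langle\prod_{\mu=1}^4\sum_{r=1}^4\omega^r y_\mu^{r}\Big\rangle,\qquad \omega=\sqrt{-1}.
$$

The spins in a group are its *legs*. Odd moments vanish by the global flip symmetry.

In (3), expand each $\Psi_\epsilon$ about $\epsilon=0$. By Lemma 1, the remainder of order $p$ is $O(N^{-p/2})$. Write the moments of the overlaps as sums of products of cumulants, and expand these by Lemma 1. We obtain an asymptotic series in integer powers of $1/N$, with coefficients polynomial in $\rho$. Its terms are diagrams with three ingredients.

- An *edge* lives at one site $i\in U$ and has two *ends*. A *field edge* comes from a factor $\epsilon_{\alpha\beta}$ in the series of $\Psi_\epsilon(x_i)$. Its ends are the derivatives $\partial_{h_\alpha},\partial_{h_\beta}$, placed at the *cells* $(i,\alpha^+),(i,\beta^+)$. A *spin edge* comes from a term $x_{i\alpha}x_{i\beta}$ of $\zeta$. Its ends are these two spins, placed at $(i,\alpha),(i,\beta)$.
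- Edges are collected into *blocks*, one for each cumulant. A block $B$ has $e_B$ edges, at least one of them a field edge. It carries a factor $N^{-c_B}$, with *cost* $c_B\ge\max(1,e_B-1)$.
- The sum over $x_U$ factorizes over cells. A cell with $p$ derivatives and $\ell$ spins, legs included, contributes $1$ if $p=0$ and $\ell$ is even, $b_p$ if $p$ and $\ell$ are both odd, and $0$ otherwise.

Call a site-time pair a *node*. For a group $g$, let $n_{Bg}$ be the number of ends of $B$ in the replicas of $g$. It is even by parity. Let $\mathcal G_g$ be the bipartite multigraph in which each such end joins its block to its node. Every node carries an even total number of ends and legs of $g$, so every component of $\mathcal G_g$ contains an even number of legs.

The two legs of a pair correlation are therefore connected. For a fourth cumulant, the diagrams in which the legs split into two components cancel. Indeed, shifting the replica labels cyclically in the component of the first leg is a bijection on these diagrams. It preserves all block and cell factors and multiplies the weight by $\omega^2=-1$.

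For groups of these two kinds, with $m_g=2$ or $4$ legs, we may thus assume

$$
\sum_{B\text{ meeting }g}(n_{Bg}-1)\ge m_g-1. \tag{5}
$$

Equality holds only if $\mathcal G_g$ is a tree whose nodes are exactly the legs.

**Lemma 2.** *Let $F$ be a product of pair correlations and of fourth cumulants, each cumulant having its legs on four distinct sites. Put $\nu=\sum_g(m_g-1)/2$. Then $\mathbb EF=O(N^{-\lceil\nu\rceil})$. In the diagrams of order $N^{-\nu}$, every block meets exactly two groups and every $\mathcal G_g$ is a tree on its legs.*

*Proof.* We charge the cost of the blocks to the groups. If $B$ meets $k\ge2$ groups, charge $(n_{Bg}-1)/2$ to each. The total is $e_B-k/2\le c_B$, with equality only if $k=2$. If $B$ meets one group only, call it *private* and charge that group all of $c_B$.

By (5), a group without private blocks is charged at least $(m_g-1)/2$. A pair correlation with a private block is charged at least $1>1/2$.

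A fourth cumulant with a private block is charged more than $3/2$, unless it meets only one private block of cost $1$ and at most one other block, with $n_{Bg}=2$. The private block has at most two edges, so it touches at most two sites. The two blocks together then connect at most three sites, which is excluded. ∎

**Pair correlations.** In a product of pair correlations, the leading diagrams pair up the groups through blocks of two edges. By Wick's theorem, the pair correlations multiplied by $\sqrt N$ converge in all moments to centred Gaussians. For general $\rho$, the limiting covariance of two of them depends only on the correlation between their two coupling matrices.

For $\rho=1$, (4) shows that this covariance vanishes unless the two correlations involve the same ordered sites and the same lag $\tau$. (At lag $0$ the order is immaterial.) With $m=\min(u,u')$,

$$
N\,\mathbb E\big[\langle s_i(u+\tau)s_j(u)\rangle\langle s_i(u'+\tau)s_j(u')\rangle\big]\to
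\begin{cases}\gamma^{2\tau}v_m,&\tau\ge1,\\ v_m-1,&\tau=0,\ i\ne j.\end{cases} \tag{6}
$$

Here two field edges contribute $\gamma^{4+2\tau}v_{m-1}$, with $v_{-1}=0$. For $\tau\ge1$, a field edge at $i$ with a spin edge at $j$ adds $\gamma^{2\tau}$.

The coupling itself belongs to this family. Put $M=\langle s_i(1)s_j(0)\rangle$. Averaging over $s_j(0)$ gives $M=AJ_{ij}+O(|J_{ij}|^3)$, where $A=\langle\mathrm{sech}^2\sum_{k\ne j}J_{ik}s_k(0)\rangle$ is independent of $J_{ij}$. We have $\mathbb EA=a+O(1/N)$. The Gaussian Poincaré inequality, with Bessel's inequality for the orthonormal $s_k(0)$, gives $\mathrm{var}\,A=O(1/N)$. Hence

$$
\mathbb E(M-aJ_{ij})^2=O(N^{-2}). \tag{7}
$$

For fixed $P$, the corrected couplings of [1] reduce at leading order to $\langle s_i(t+1)s_j(t)\rangle/a$. By (6) and (7), their relative error tends to $v_t-1$. For $t\ge1$ and weak couplings this is $J_0^4+O(J_0^6)$, in agreement with the estimate of $\mathrm{var}(\boldsymbol\Gamma)$ in [1].

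Finally, we need bounds that allow repeated sites.

**Lemma 3.** *Let $S$ be a set of nodes and $s_S$ the product of its spins. Then $\mathbb E\langle s_S\rangle^2=O(N^{-|S|/2})$. If $|S|=4$, the cumulant $\kappa_S$ satisfies $\mathbb E\kappa_S=O(1/N)$ and $\mathrm{var}\,\kappa_S=O(N^{-3})$.*

*Proof.* Each of the $2|S|$ legs of $\langle s_S\rangle^2$ needs an end, so there are at least $|S|$ edges. Since $c_B\ge e_B/2$, the first bound follows. The second holds because a nonzero diagram has at least one block.

The variance is the difference between the averages of two copies of $\kappa_S$ at $\rho=1$ and at $\rho=0$. In a diagram of cost below $3$, one copy is charged less than $3/2$. By the proof of Lemma 2, that copy meets only a private block. No block is then shared, so by causality the diagram does not depend on $\rho$ and cancels. ∎

## 3 The error plateau

We now prove Theorem 1. We show first that $o(N^3)$ trials reveal nothing beyond the pair correlations, and then that the fine digits of these correlations reveal nothing more about $J_{ij}$. Let $\mathbf C$ be the vector of all pair correlations between distinct recorded nodes, and put $\theta=\sqrt NJ_{ij}/J_0$.

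**Polynomial approximation.** Let $w_k$ be the squared $L^2$ norm of the part of Hermite degree $k$ of an entry $C$ of $\mathbf C$, viewed as a function of the couplings. Take two coupling matrices with correlation $\rho\in[0,1]$. Mehler's formula and the diagram expansion give, uniformly in $\rho$,

$$
\sum_kw_k\rho^k=\mathbb E[C(\mathbf J)C(\mathbf J')]=N^{-1}\pi_1(\rho)+N^{-2}\pi_2(\rho)+O(N^{-3}).
$$

Choose $q\ge3$ larger than the degrees of the polynomials $\pi_1,\pi_2$, for all entries. Apply the $q$-th finite difference at $\rho=0$ with step $1/q$.

This removes both polynomials. It turns $\rho^k$ into the probability that $k$ balls thrown at random fill $q$ boxes, which is $0$ for $k<q$ and at least $q!/q^q$ for $k\ge q$. Hence $\sum_{k\ge q}w_k=O(N^{-3})$. The truncation $\tilde{\mathbf C}$ of $\mathbf C$ to degrees below $q$ therefore satisfies

$$
\mathbb E|\mathbf C-\tilde{\mathbf C}|^2=O(N^{-3}). \tag{8}
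$$

**The data depend only on $\tilde{\mathbf C}$.** The law $p_{\mathbf J}$ of one recorded trial lives on a fixed finite cube and has Fourier coefficients $\langle s_S\rangle$. Define $Q$ on the same cube by the following coefficients:

- $1$ for $S=\emptyset$, and $\tilde C_S$ for $|S|=2$;
- for $|S|=4$, the constant $\mathbb E\kappa_S$ plus the sum of the three products $\tilde C\tilde C$ over the pairings of $S$;
- $0$ otherwise.

With probability tending to one, $Q$ is everywhere at least half the uniform law. Off this event, redefine $Q$ to be uniform. In both cases $Q$ is a probability law that depends on $\mathbf J$ only through $\tilde{\mathbf C}$.

On the event, $\chi^2(p_{\mathbf J}\|Q)$ is at most twice the sum of the squared differences of the coefficients. By (8) and Lemma 3, its expectation on the event is $O(N^{-3})$. Pinsker's inequality then gives

$$
\mathbb E\,d_{TV}\big(p_{\mathbf J}^{\otimes L},Q^{\otimes L}\big)\le o(1)+O\big(\sqrt{L/N^3}\big)\to0. \tag{9}
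$$

**Convergence in total variation.** By (6)–(8), the vector $\mathbf f=(\theta,\sqrt N\tilde{\mathbf C})$ converges in law to a centred Gaussian with covariance $\Sigma$. The matrix $\Sigma$ is block diagonal, with blocks proportional to $v_{\min(u,u')}$, or to $v_{\min(u,u')}-1$ with $u,u'\ge1$. Since $v_u$ increases strictly from $v_0=1$, $\Sigma$ is positive definite.

We use Theorem 4.1 of Nourdin, Nualart and Poly [18]. It concerns vectors of fixed dimension whose entries are centred polynomials of bounded degree in standard Gaussians. If such vectors converge in law, and their matrices $\Lambda_{\mu\nu}=\nabla f_\mu\cdot\nabla f_\nu$ have $\mathbb E\det\Lambda$ bounded away from zero, then they converge in total variation. The means of our entries tend to zero, so centring is harmless. It remains to check the determinant.

Take four coupling matrices with correlations $\rho_{rr'}$, and consider

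$$
\mathbb E\big[f_\mu(\mathbf J^1)f_\nu(\mathbf J^2)f_\mu(\mathbf J^3)f_\nu(\mathbf J^4)\big].
$$

This is a polynomial of bounded degree in the $\rho_{rr'}$. By Gaussian integration by parts, its derivative in $\rho_{12}$ and $\rho_{34}$, taken where all $\rho_{rr'}=1$, is $\mathbb E\Lambda_{\mu\nu}^2$.

Hypercontractivity and interpolation extend the approximations (7) and (8) to convergence in $L^4$ on the scale of $\mathbf f$. By the Wick rule of Section 2, the polynomial therefore converges to

$$
\phi_{\mu\nu}(\rho_{12})\phi_{\mu\nu}(\rho_{34})+\phi_{\mu\mu}(\rho_{13})\phi_{\nu\nu}(\rho_{24})+\phi_{\mu\nu}(\rho_{14})\phi_{\mu\nu}(\rho_{23}),
$$

where $\phi_{\mu\nu}(\rho)$ is the limiting covariance at correlation $\rho$. The correlation matrices form a set with nonempty interior, so the coefficients converge too. Thus $\mathbb E\Lambda_{\mu\nu}^2\to\phi_{\mu\nu}'(1)^2$, and in the same way $\mathbb E\Lambda_{\mu\nu}\to\phi_{\mu\nu}'(1)$.

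So $\Lambda$ converges in $L^2$ to the constant matrix $\phi'(1)$. The Poincaré inequality gives $\phi'(1)\succeq\Sigma\succ0$, and Fatou's lemma gives $\liminf\mathbb E\det\Lambda>0$. Hence $\mathbf f$ converges in total variation.

**The optimal error.** Let $W_u$ be the limit of $\sqrt N\langle s_i(u+1)s_j(u)\rangle/\gamma$. By (6) and (7), $W$ is a Gaussian random walk with variances $v_u$ and $W_0=\theta$. It is independent of all other pair correlations. Only the $W_u$ with $u\ge t_0$ are recorded, so the conditional variance of $\theta$ in the limit is $R=1-1/v_{t_0}$.

By (9) and the last step, the joint law of $\theta$ and the data is within $o(1)$ in total variation of a law in which $\mathbf f$ is exactly Gaussian and the data are drawn from $Q^{\otimes L}$. Under that law, $\theta$ given $\tilde{\mathbf C}$ and the data is Gaussian with variance $R$. For every estimator $\hat\theta$ and every $A>0$, it follows that

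$$
\mathbb E\min\{(\hat\theta-\theta)^2,A\}\ge\mathbb E\min\{Rz^2,A\}-o(1).
$$

Letting $A\to\infty$ proves the lower bound. The estimator in Theorem 1 has error $\mathbb E(W_{t_0}/v_{t_0}-W_0)^2+o(1)+O(N/L)$, which tends to $R$. ∎

## 4 The correction for the non-systematic error term $\boldsymbol\Gamma$

We now turn to the information that appears beyond the plateau. A direct connection transmits the binary spin $s_j$, whereas shared input is correlated with the nearly Gaussian field acting on $j$. The two leave different traces in fourth cumulants.

Put $t=t_0+1$. For distinct recorded $k,l\notin\{i,j\}$, define

$$
D=\langle s_i(t+1)s_j(t)\rangle,\qquad d_k=\langle s_j(t)s_k(t-1)\rangle,
$$

$$
\kappa_{kl}=\kappa\big(s_i(t+1),s_j(t),s_k(t-1),s_l(t-1)\big).
$$

With $\sigma^2=\gamma^2v_{t_0}$ and $\lambda=-b_3/a^3$, let

$$
K=\frac{N^2}{\sigma^4(P-2)(P-3)}\sum_{k\ne l}d_kd_l\kappa_{kl},\qquad Z=\lambda D+(2-\lambda)M.
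$$

We will show that $K\approx-Z$. Since $M\approx aJ_{ij}$, this leads to the estimator

$$
\hat J_{ij}=-\frac{\hat K+\lambda\hat D}{(2-\lambda)\,a}. \tag{10}
$$

Here $\hat D$ is the trial average corresponding to $D$. For $\hat K$, split the trials into four batches of size $\lfloor L/4\rfloor$. Estimate the factor $d_k$ from the first batch and $d_l$ from the second. Estimate $\kappa_{kl}$ by averaging

$$
s_is_js_ks_l-s_is_js_k's_l'-s_is_ks_j's_l'-s_is_ls_j's_k' \tag{11}
$$

over disjoint pairs of trials $s,s'$ from the last two batches. The times are those in $\kappa_{kl}$. Then $\hat K$ is unbiased for $K$.

**The denominator does not vanish.** The logistic density $\frac12\mathrm{sech}^2h$ is a mixture of centred Gaussians with a nondegenerate random variance $V$ [19]. With $w=J_0^2$ and $y=(V+w)^{-1/2}$, this gives $a=\sqrt{2/\pi}\,\mathbb Ey$. Since $b_3=2\,da/dw$,

$$
\lambda=\frac\pi2\,\frac{\mathbb Ey^3}{(\mathbb Ey)^3},\qquad
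\frac{d\log\lambda}{dw}=\frac32\left(\frac{\mathbb Ey^3}{\mathbb Ey}-\frac{\mathbb Ey^5}{\mathbb Ey^3}\right)<0,
$$

by the Cauchy–Schwarz inequality. As $\lambda\to-\tanh'''(0)=2$ for $w\to0$, we have $\lambda<2$ for every $J_0>0$.

**The error under perfect sampling.** The key step is the following.

**Lemma 4.** *Let $i,j,k,l,k',l'$ be distinct, and let $Y$ be $d_{k'}d_{l'}\kappa_{k'l'}$, $D$ or $M$. Then*

$$
\mathbb E[d_kd_l\kappa_{kl}\,Y]+(\sigma^2/N)^2\,\mathbb E[ZY]
$$

*is $O(N^{-6})$ in the first case and $O(N^{-4})$ in the other two.*

*Proof.* By Lemma 2, both terms are $O(N^{-5})$ in the first case and $O(N^{-3})$ otherwise. It suffices to show that the leading diagrams cancel.

In a leading diagram, each $\mathcal G_g$ is a tree on legs at distinct sites. No edge can have both ends in one group, since it would create a cycle or use a node that is not a leg. So every edge joins the two groups of its block, at a site where both have a leg.

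In $\mathbb E[d_kd_l\kappa_{kl}Y]$, the block meeting $d_k$ thus has one edge at $j$ and one at $k$. Its other group must be $\kappa_{kl}$, the only other group with a leg at $k$. The same holds for $d_l$. In the tree of $\kappa_{kl}$ every node has odd degree, so the remaining block links $j$ to $i$. That block is shared with a group of $Y$.

In the first two blocks, the edge at $j$ is a field edge. Otherwise, a spin edge at time $t$ would act on an overlap at time $t-2$, against causality. We call the diagram *field type* or *spin type* according to the edge of the third block at $j$.

Now replace $\kappa_{kl}$ by $d_kd_lD$. In the leading diagrams of this product, the two copies of $d_k$ are paired, as are those of $d_l$, and $D$ shares a block with a group of $Y$. The two families of diagrams correspond block by block. Their cell factors agree except at the node $(j,t)$ of the replaced group. There, $d_kd_lD$ contributes $a^3$ for field type and $a^2$ for spin type.

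For $\kappa_{kl}$, let $r_0$ be the replica of the leg at $j$. By parity, the three ends at $j$ lie in the replicas $r_1,r_2,r_3$ of the other three legs. We sum over these labels with weight $\frac14\omega^{r_0+r_1+r_2+r_3}$.

- For field type, each derivative must share a cell with the single spin. All four labels coincide, and the sum is $b_3=-\lambda a^3$.
- For spin type, the two spins must lie in different replicas, each with one derivative. The sum is $2\cdot\frac14\sum_{r\ne r'}(-1)^{r+r'}a^2=-2a^2$.

So $\kappa_{kl}$ acts as $d_kd_lD$, with field type diagrams weighted by $-\lambda$ and spin type diagrams by $-2$.

The spin type diagrams of $D$ equal the leading diagrams with $M$ in place of $D$. Indeed, the cell of $j$ at time $0$ has no field, so $M$ has only spin type diagrams. In both cases the block consists of a spin edge $\zeta_{\alpha\beta}$ at $j$ and a field edge $\epsilon_{\alpha\beta}$ at $i$ with the same indices. By (4), its coefficient is $1/N$ whatever the times.

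Hence $\kappa_{kl}$ acts as $-d_kd_l[\lambda(D-M)+2M]=-d_kd_lZ$. By (6), pairing the copies of $d_k$ and of $d_l$ gives the factor $(\sigma^2/N)^2$. ∎

Put $\Delta_{kl}=d_kd_l\kappa_{kl}+(\sigma^2/N)^2Z$. Lemma 2 gives $\mathbb E\Delta_{kl}^2=O(N^{-5})$. Lemma 4 gives $\mathbb E\Delta_{kl}\Delta_{k'l'}=O(N^{-6})$ for disjoint pairs. By exchangeability, these bounds do not depend on $P$.

Now $K+Z$ is $N^2/\sigma^4$ times the average of the $\Delta_{kl}$, and only a fraction $O(1/P)$ of the pairs of pairs overlap. Therefore

$$
\mathbb E(K+Z)^2=O\Big(\frac1{NP}+\frac1{N^2}\Big)=O\Big(\frac1{NP}\Big). \tag{12}
$$

**The sampling error.** Number the factors $d_k,d_l,\kappa_{kl}$ by $1,2,3$. For nonempty $I\subseteq\{1,2,3\}$, let $\Phi_I$ be the sum $\sum_{k\ne l}d_kd_l\kappa_{kl}$ with the factors in $I$ replaced by independent single-sample estimates.

Write each estimated factor as its mean plus a fluctuation. The resulting terms are orthogonal, so the mean square error of the estimated sum is $O\big(\sum_IL^{-|I|}\,\mathbb E\Phi_I^2\big)$. We claim that

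$$
\mathbb E\Phi_I^2=O\big(P^2N^{|I|-3}\big). \tag{13}
$$

If $3\notin I$, Lemma 2 and the triangle inequality give $\mathbb E\Phi_I^2=O(P^4N^{|I|-5})$. This suffices because $P\le N$.

If $3\in I$, then by (11), $\Phi_I$ is a sum of four terms $\pm\sum_{k\ne l}A_kB_l$, with signs that do not depend on $k,l$. Here $A_k=d_ks_k$ if $1\notin I$, and $A_k=s_ks_k''$, with $s''$ an independent trial, if $1\in I$. The $B_l$ are of the same two forms, and all spins are at time $t-1$. The omitted diagonal $\sum_kA_kB_k$ obeys (13) by the triangle inequality. By Cauchy–Schwarz, it is then enough to show

$$
\mathbb E\Big(\sum_kd_ks_k\Big)^4=O(P^2/N^2),\qquad \mathbb E\Big(\sum_ks_ks_k''\Big)^4=O(P^2).
$$

Expand both fourth powers and sort the terms by the number of distinct indices.

In the first sum, terms with at most two distinct indices are $O(N^{-2})$. Terms with three have $\nu=5/2$, so they are $O(N^{-3})$. For four distinct indices, split $\langle s_{k_1}s_{k_2}s_{k_3}s_{k_4}\rangle$ into its cumulant and products of pairs. The cumulant gives $\nu=7/2$. The products give $\nu=3$ but admit no Wick pairing. Both contributions are therefore $O(N^{-4})$. The total is $O(P^2N^{-2}+P^3N^{-3}+P^4N^{-4})=O(P^2/N^2)$.

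In the second sum, Lemma 3 gives the total $O(P^2+P^3/N+P^4/N^2)=O(P^2)$. This proves (13). Since $L\ge N$, it follows that

$$
\mathbb E(\hat K-K)^2=O\Big(\frac{N^4}{P^4}\cdot\frac{P^2}{N^2L}\Big)=O\Big(\frac{N^2}{LP^2}\Big). \tag{14}
$$

To finish, write

$$
(2-\lambda)a\,(\hat J_{ij}-J_{ij})=-(\hat K-K)-\lambda(\hat D-D)-(K+Z)+(2-\lambda)(M-aJ_{ij}).
$$

The second term has mean square $O(1/L)$. The other three are bounded by (14), (12) and (7). Multiplying by $N/J_0^2$ and using $P\le N$ proves Theorem 2. ∎

## 5 Discussion

For a bounded number of recorded spins, we have shown that ignoring the hidden population is optimal over the whole range $N\ll L\ll N^3$. One only needs to rescale the delayed correlation, and no treatment of the hidden spins can reduce the error further. This holds for strong couplings as well as weak ones, and the relative error stays below $\gamma^4<4/\pi^2$.

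The error $\boldsymbol\Gamma$ is nevertheless not a fundamental limit. The estimator (10) removes both error terms of [1] whenever $P\to\infty$ and $L\gg N^3/P^2$, with no condition on the visible fraction. The constant $C_0$ is not uniform as $J_0\to0$, where $\lambda\to2$ and the plateau itself vanishes.

The scale $N^3/P^2$ is of the right order at both ends of its range. For bounded $P$ this is Theorem 1. For $P$ proportional to $N$ it becomes $N$, which is needed even without hidden spins. In that case the Fisher information about $J_{ij}$ is at most $T$ per trial, so the van Trees inequality gives $\mathcal E\ge(1+J_0^2LT/N)^{-1}$.

We have not proved a matching lower bound for intermediate $P$. Our results also concern repeated trials, with the times held fixed as $N\to\infty$, and they assume that $N$ and $J_0$ are known. Extending them to a single stationary recording would require estimates that are uniform in time.
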